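\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Tavg}{T^{(\mathrm{avg})}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\E}{\mathbf{E}}

\title{A short proof that constantly many traces suffice\\ for coded trace reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Li, and Spang showed that binary codes of rate $1-\eps$ can be decoded efficiently, with exponentially small failure probability, from as many deletion-channel traces as are needed to reconstruct a random string of length $O(\frac1\eps\log\frac1\eps)$. We give a short proof of their theorem with the same parameters. The proof uses neither synchronization strings nor inner codes for the deletion channel. Each block of a codeword carries one greedily chosen label bit, and each trace is aligned by one longest common subsequence computation. The analysis tracks a single random variable, the number of blocks that fail.
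\end{abstract}

\section{Introduction}

A \emph{trace} of a binary string is what remains after each bit is deleted independently with probability $q$. The \emph{trace reconstruction} problem \cite{Lev01,BKKM04} is to recover a string from independent traces of it. In the \emph{average-case} problem the string is uniformly random. In the \emph{coded} problem \cite{CGMR20}, which models DNA storage, the string is an arbitrary word of a code $C\subset\bits^n$ that we may design. The goal is to use few traces while keeping the \emph{rate} $\frac1n\log|C|$ close to $1$.

Brakensiek, Li, and Spang \cite{BLS20} reduced the coded problem to the average-case problem, and concluded that at rate $1-\eps$ the number of traces need not grow with $n$. Their code combines four objects: an outer error correcting code, an inner code whose words are both reconstructible and locally balanced, a synchronization string with its indexing algorithm, and a second inner code that carries the synchronization symbols through a single trace.

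\begin{question}
Which of these objects does the reduction need?
\end{question}

\paragraph{Contributions.} We prove the main theorem of \cite{BLS20} keeping only the outer code.
\begin{enumerate}
\item \textbf{One label bit per block.} We replace the synchronization string by a binary string with a much weaker property, which has a short greedy construction (Lemma~\ref{lem:labels}). One bit is sent by repeating it, so the second inner code disappears too.
\item \textbf{No inner code.} We add a common mask to all blocks. Each block is then a random string on average, and one calculation (Lemma~\ref{lem:block}) covers both parsing and reconstruction.
\item \textbf{One bad event.} Decoding succeeds whenever few blocks fail, by a deterministic argument (Lemma~\ref{lem:align}). Blocks fail independently, so one tail bound finishes the proof.
\end{enumerate}
Beyond textbook facts, the proof cites one result, which \cite{BLS20} also needs: a random string of large length $L$ can be reconstructed from at most $L$ traces.

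\subsection{Related work}

\paragraph{Classical trace reconstruction.}
Holden, Pemantle, Peres, and Zhai \cite{HPPZ20} reconstruct a random string of length $n$ from $\exp(O_q(\log^{1/3}n))$ traces. Ban, Chen, Servedio, and Sinha \cite{BCSS19} showed how to lower the failure probability of that algorithm, and Rubinstein \cite{Rub23} improved the number of traces to $\exp(\tilde O(\log^{1/5}n))$. For worst-case strings, Burudgunte, Valiant, and Wang \cite{BVW26} recently proved a quasipolynomial bound, which we do not use.

\paragraph{Coded trace reconstruction.}
Cheraghchi, Gabrys, Milenkovic, and Ribeiro \cite{CGMR20} introduced the problem and used long runs as markers to split traces into blocks. The closest work to ours is \cite{BLS20}, from which we take two ideas. One is the decoding plan: align the traces, reconstruct each block, and correct the remaining errors. The other is to treat the markers as part of the string given to the average-case algorithm, since fixing $O(\log L)$ of its $L$ bits costs only a polynomial factor in the failure probability. Con and Ribeiro \cite{CR25} adapted the construction of \cite{BLS20} to other multi-trace channels. We know of no earlier simplification of it.

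\paragraph{Synchronization and scrambling.}
Aligning against a known pseudorandom string goes back at least to the watermark codes of Davey and MacKay \cite{DM01}. Bounding the self-matchings of a string, and using such a bound to index symbols by longest common subsequences, are ideas of Haeupler and Shahrasbi \cite{HS17}. Our Lemma~\ref{lem:labels} is a weak binary form of their self-matching property, proved by the method of conditional expectations \cite{ES73}. For a single trace, Rubinstein \cite{Rub22} avoids synchronization strings by a recursive construction with failure probability $\exp(-\Theta(n^{1/6}))$. Sending the best of several masked versions of a message is known in line coding as guided scrambling \cite{FGKM91}.

\subsection{Main results}

We use the definitions of \cite{BLS20}.

\begin{definition}
A code $C\subset\bits^n$ is \emph{$(T,q,\delta)$ trace reconstructible} if some decoder, given $T$ independent traces of any $x\in C$, outputs $x$ with probability greater than $1-\delta$.\footnote{In \cite{BLS20} the output always lies in $C$. This makes no difference: an output outside $C$ is already an error, and for our codes it can be detected by re-encoding.}
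\end{definition}

\begin{definition}
Let $\Tavg_{q,\beta}(L)$ be the least number of traces from which a uniformly random string in $\bits^L$ can be recovered with failure probability at most $1/(3L^\beta)$. The probability is over both the string and the deletions.
\end{definition}

Throughout, $\poly(n)$ denotes a polynomial that depends on neither $q$ nor $\eps$.

\begin{theorem}[Theorem 1.4 of \cite{BLS20}]\label{thm:main}
For all $q,\eps\in(0,1)$ there are $\beta=\Theta_q(1)$ and $L=\Theta_q(\frac1\eps\log\frac2\eps)$ such that, for every $n\ge L^{16}$, some code $C\subset\bits^n$ of rate at least $1-\eps$ is
\[
\bigl(\Tavg_{q,\beta}(L),\ q,\ 2^{-n/L^{16}}\bigr)\text{ trace reconstructible.}
\]
Encoding takes time $O_{q,\eps}(1)\cdot\poly(n)$. Decoding takes time $\poly(n)$ plus at most $n/L$ calls to the average-case algorithm for length $L$, each of which takes time $O_{q,\eps}(1)$.
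\end{theorem}

Our $L$ is the $n_R$ of \cite{BLS20}. The length threshold and failure probability have the forms $\eps^{-O_q(1)}$ and $2^{-\eps^{O_q(1)}n}$ stated there. (We write $2/\eps$ so that the bounds also make sense for $\eps$ near $1$.)

\begin{corollary}\label{cor:main}
The rate and failure probability of Theorem~\ref{thm:main} can be achieved with $\exp(O_q(\log^{1/3}\frac2\eps))$ traces and total decoding time $\poly(n)$, for all $n\ge(2/\eps)^{O_q(1)}$.
\end{corollary}

\begin{remark}
For fixed $q$ and $\eps$, the calls in Theorem~\ref{thm:main} take linear time in total. If $\eps$ shrinks with $n$, their cost matters, and an algorithm using the optimal number of traces need not be fast. The running time analysis in \cite{BLS20} uses the algorithm of \cite{HPPZ20} for these calls, and Corollary~\ref{cor:main} does the same. Section~\ref{sec:fast} makes the encoder polynomial in this regime as well.
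\end{remark}

\subsection{Techniques}

A codeword consists of $N$ blocks of length $L$. Block $i$ is
\[
\underbrace{0\cdots0}_{m}\ \ \underbrace{\quad w_i\quad}_{L-3m\text{ data bits}}\ \ \underbrace{s_i\cdots s_i}_{m}\ \ \underbrace{1\cdots1}_{m},
\]
where $m=O_q(\log L)$ and $s_i$ is a label bit known to the decoder. A trace of a random $w_i$ is itself a random string, so it rarely has a long run. The long runs of a trace therefore reveal almost all block boundaries and labels. A constant fraction of blocks is still lost or split, and the decoder must work out which piece came from which block.

The probability that a block fails can be made $L^{-a}$ for any constant $a$, at the price of a constant factor in $m$. So the labels read from a trace are very close to $s$ in insertion-deletion distance. This is why one bit per block is enough. There are only $\binom Nd^2$ alignments of $s$ with itself that skip $d$ positions, and a random $s$ survives each misaligned pair with probability $1/2$. When $d$ is a small fraction of $N$, every surviving alignment is therefore nearly the identity. Synchronization strings provide such a guarantee at every scale and for much larger noise, and we need neither feature.

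\subsection{Paper organization}
Section~\ref{sec:prelim} collects the ingredients and constructs the labels. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Appendix~\ref{app:outer} verifies the parameters of the standard outer code.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
Logarithms are base $2$, and binary strings of equal length are added coordinatewise modulo $2$. A string \emph{contains} another if the latter occurs in it consecutively. We use the Chernoff bound $\Pr[\mathrm{Bin}(m,p)<pm/2]\le e^{-pm/8}$. For the binary entropy function $H$, we use $H(x)\le2\sqrt x$ and $\binom Nd\le2^{H(d/N)N}$.

\subsection{Average-case trace reconstruction}

\begin{theorem}[\cite{HPPZ20}, in the form of {\cite[Theorem 3.2]{BCSS19}}]\label{thm:avg}
Fix $q\in(0,1)$. For all $L$ and $\tau\in(0,\frac12)$, there is an algorithm that uses $\exp(O_q(\log^{1/3}(L/\tau)))\cdot\log(1/\tau)$ traces, runs in time $(L/\tau)^{O_q(1)}$, and, for at least a $1-\tau$ fraction of $x\in\bits^L$, outputs $x$ with probability at least $1-\tau$.
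\end{theorem}

Taking $\tau=1/(6L^\beta)$ gives $\Tavg_{q,\beta}(L)\le\exp(O_{q,\beta}(\log^{1/3}L))$. The proof of Theorem~\ref{thm:main} uses only the consequence that $\Tavg_{q,\beta}(L)\le L$ for large $L$.

\subsection{Label strings}

A \emph{chain} is a set of pairs $(i_1,j_1),\dots,(i_r,j_r)$ with $i_1<\dots<i_r$ and $j_1<\dots<j_r$. It is a \emph{matching} between strings $x$ and $y$ if $x_i=y_j$ for each of its pairs $(i,j)$. A largest matching is a longest common subsequence, which can be found in quadratic time. A pair $(i,j)$ is \emph{off-diagonal} if $i\ne j$.

\begin{lemma}\label{lem:labels}
Given integers $0\le d<N$, one can compute in time $\poly(N)$ a string $s\in\bits^N$ such that every matching of size $N-d$ between $s$ and itself has at most $4\sqrt{dN}$ off-diagonal pairs.
\end{lemma}

\begin{proof}
We choose the bits in order. Once $s_1,\dots,s_r$ are chosen, give each off-diagonal pair $(i,j)$ with $i,j\le r$ weight $2$ if $s_i=s_j$ and weight $0$ if not. Give all other pairs weight $1$. The weight of a chain is the product of the weights of its pairs. Let $\Phi_r$ be the total weight of all chains of size $N-d$ in $[N]^2$, so that $\Phi_0=\binom Nd^2\le2^{4\sqrt{dN}}$.

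Choosing $s_r$ affects only the pairs $(i,r)$ and $(r,i)$ with $i<r$, and a chain includes at most one of these. The weight of such a pair changes from $1$ to $0$ for one value of $s_r$, and from $1$ to $2$ for the other. Hence $\Phi_{r-1}$ is the average of the two possible values of $\Phi_r$, and we choose $s_r$ so that $\Phi_r\le\Phi_{r-1}$. At the end, a matching of size $N-d$ with $a$ off-diagonal pairs has weight $2^a\le\Phi_N\le2^{4\sqrt{dN}}$.

Each $\Phi_r$ is computed by dynamic programming on $O(N)$-bit integers: the total weight $W_\ell(i,j)$ of the chains of size $\ell\ge2$ that end in $(i,j)$ is the weight of $(i,j)$ times $\sum_{i'<i,\,j'<j}W_{\ell-1}(i',j')$.
\end{proof}

\subsection{High rate error correcting codes}
The outer code is the textbook concatenation of a Reed--Solomon code with a greedy inner code \cite{For66}. See Appendix~\ref{app:outer}.

\begin{proposition}\label{prop:outer}
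For all $\eta\in(0,1)$ and $N\ge100/\eta^2$, there is a linear code $D\subset\bits^N$ of rate at least $1-\eta$ that includes the word $1^N$ and corrects any $\eta^3N/1000$ substitution errors. It can be constructed, encoded, and decoded in time $\poly(N)$.
\end{proposition}

\section{Upper bound on traces for binary codes}\label{sec:proof}

\subsection{Construction}

\textbf{Parameters.}
Let $p=1-q$ and $\beta=400/p$. For a constant $c=c(q)\ge16$, set
\[
L=\Bigl\lceil\frac c\eps\log\frac2\eps\Bigr\rceil,\qquad h=\lceil50\log L\rceil,\qquad m=\Bigl\lceil\frac{2h}p\Bigr\rceil,\qquad k=L-3m,\qquad T=\Tavg_{q,\beta}(L).
\]
Note that $L\ge16/\eps$ and $m\le\frac{103}{p}\log L$. Take $c$ large enough that, for every $\eps$,
\[
T\le L\qquad\text{and}\qquad12m\le\eps L.
\]
The first is possible by Theorem~\ref{thm:avg}, and the second because $\log L\le(2+\log c)\log\frac2\eps$. Let $A$ be an algorithm that recovers a random string of length $L$ from $T$ traces with failure probability at most $L^{-\beta}$. By fixing its coins, we may assume it is deterministic.

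Given $n\ge L^{16}$, let $N=\lfloor n/L\rfloor\ge L^{15}$. Let $s\in\bits^N$ be given by Lemma~\ref{lem:labels} with $d=\lfloor N/L^{12}\rfloor$. Let $D$ be given by Proposition~\ref{prop:outer} with $\eta=\eps/4$. It corrects $\eps^3N/64000\ge N/L^4$ errors.

\medskip\noindent\textbf{Blocks.}
For $w\in\bits^k$ and $b\in\bits$, define the block
\[
B(w,b)=0^m\,w\,b^m\,1^m\in\bits^L.
\]
A trace of this block is \emph{clean} if each of the four parts keeps at least $h$ bits, and the trace of the part $w$ contains neither $0^h$ nor $1^h$. Given $T$ independent traces, the block \emph{fails} if some trace is not clean or if $A$, run on these traces, does not output $B(w,b)$. Let $\varphi(w,b)$ be the probability of failure, and let $\bar\varphi(w,b)$ be this number rounded up to a multiple of $L^{-16}$. The finite table $\bar\varphi$ depends only on $q$ and $\eps$.

\medskip\noindent\textbf{Encoding.}
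A message consists of $k$ words of $D$ whose first bit is $0$. Write them as the rows of a matrix, with columns $c_1,\dots,c_N\in\bits^k$.
\begin{enumerate}
\item Choose the first \emph{mask} $u\in\bits^k$ that minimizes $\sum_i\bar\varphi(c_i+u,s_i)$, and put $w_i=c_i+u$.
\item Output $B(w_1,s_1)\,B(w_2,s_2)\cdots B(w_N,s_N)$, followed by $n-NL$ zeros.
\end{enumerate}
The mask complements some of the rows. Since $D$ is linear and $1^N\in D$, the matrix with columns $w_1,\dots,w_N$ still has all its rows in $D$.

\medskip\noindent\textbf{Rate.}
The encoding is injective, since $c_1=0$ gives $c_i=w_i+w_1$. As $k\ge(1-\eps/4)L$,
\[
\log|C|=k(\dim D-1)\ge(1-\eps/2)NL-L\ge(1-\eps/2)n-2L\ge(1-\eps)n.
\]

\noindent\textbf{Decoding.}
\begin{enumerate}
\item (Alignment) Do the following for each trace.
\begin{enumerate}
\item Cut it just before every $0$ that directly follows $1^h$, obtaining \emph{pieces} $z_1,z_2,\dots$.
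\item Let $\sigma_j=0$ if $z_j$ contains $10^h$, and $\sigma_j=1$ otherwise.
\item Find a largest matching between $s$ and $\sigma$. For each of its pairs $(i,j)$, guess that the trace of block $i$ is $z_j$, truncated to $L$ bits. For unmatched $i$, guess the empty string.
\end{enumerate}
\item (Reconstruction) For each $i$, run $A$ on the $T$ guesses for block $i$. Let $\hat w_i$ consist of bits $m+1,\dots,m+k$ of the output.
\item (Error correction) Apply the decoder of $D$ to each row of the matrix with columns $\hat w_1,\dots,\hat w_N$. Form the output from the corrected columns as in Step 2 of the encoding.
\end{enumerate}

\noindent\textbf{Run time.}
Both $s$ and $D$ are constructed in time $\poly(n)$. The encoder tries $2^k=O_{q,\eps}(1)$ masks. The decoder solves $T\le n$ longest common subsequence problems, calls $A$ a total of $N$ times, and decodes $k\le n$ words of $D$. The inputs to $A$ have at most $L^2$ bits, so each call takes time $O_{q,\eps}(1)$.

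\subsection{Analysis}

\subsubsection{A random block rarely fails}

\begin{lemma}\label{lem:block}
For each $b\in\bits$ and uniformly random $w\in\bits^k$, we have $\E_w\varphi(w,b)\le L^{-16}$.
\end{lemma}

\begin{proof}
The strings $B(w,b)$ make up a $2^{-3m}$ fraction of $\bits^L$. So $A$ errs on a random one of them with probability at most $2^{3m}L^{-\beta}\le L^{(309-400)/p}\le L^{-17}$.

Now consider one trace. Each of the four parts has length at least $m$, and $pm\ge2h$, so it keeps fewer than $h$ bits with probability at most $e^{-pm/8}\le e^{-h/4}\le L^{-18}$. Given its length, the trace of $w$ is uniformly random, so it contains $0^h$ or $1^h$ with probability at most $2L\cdot2^{-h}\le L^{-18}$. In total, $\E_w\varphi(w,b)\le L^{-17}+5TL^{-18}\le L^{-16}$.
\end{proof}

\subsubsection{Few failures give a good alignment}

Each trace of a codeword has the form $y_1y_2\cdots y_N0\cdots0$, where $y_i$ is a trace of block $i$. Let $F$ be the number of blocks that fail on these true traces. The next lemma involves no probability.

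\begin{lemma}\label{lem:align}
Suppose $F\le N/L^{14}$. Then, in each trace, the guess for block $i$ equals $y_i$ for all but at most $5N/L^6$ indices $i$.
\end{lemma}

\begin{proof}
A clean $y_i$ consists of at least $h$ zeros, then a string of length at least $h$ containing neither $0^h$ nor $1^h$, then at least $h$ copies of $s_i$, then at least $h$ ones. Hence
\begin{enumerate}
\item[(i)] $y_i$ begins with $0$, ends with $1^h$, and does not contain $1^h0$;
\item[(ii)] $y_i$ contains $10^h$ if and only if $s_i=0$.
\end{enumerate}
By (i), no cut falls strictly inside a clean $y_i$. So at most one piece starts in each clean $y_i$. At most $L$ pieces start in any other $y_i$, and at most one starts in the final zeros. There are therefore at most $N+LF+1$ pieces.

Suppose that $y_i$ and its neighbors $y_{i-1},y_{i+1}$ (where they exist) are clean. By (i), $y_i$ is exactly a piece $z_j$, and by (ii), $\sigma_j=s_i$. These pairs $(i,j)$ form a matching between $s$ and $\sigma$ of size at least $N-3F$, which we call the \emph{true} matching. The decoder's matching is at least as large, so the number of pieces used by both is at least
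\[
2(N-3F)-(N+LF+1)=N-\bigl((L+6)F+1\bigr)\ge N-d.
\]
The inequality holds because $(L+6)F+1$ is an integer no larger than $(L+7)N/L^{14}\le N/L^{12}$.

Take $N-d$ of these pieces. Each such $z_j$ has a true index $i$ and an index $i'$ assigned by the decoder. Both indices increase with $j$, and $s_i=\sigma_j=s_{i'}$. So the pairs $(i,i')$ form a matching of size $N-d$ between $s$ and itself. By Lemma~\ref{lem:labels}, at least $N-d-4\sqrt{dN}\ge N-5N/L^6$ of them have $i=i'$, and for these the guess is $y_i$.
\end{proof}

\subsubsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to bound the failure probability. Fix a message. For a uniformly random mask $u$, each $c_i+u$ is uniform, so by Lemma~\ref{lem:block} the expectation of $\sum_i\bar\varphi(c_i+u,s_i)$ is at most $2N/L^{16}$. The mask chosen by the encoder does at least as well, so
\begin{equation}\label{eq:mean}
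\sum_{i=1}^N\varphi(w_i,s_i)\le N/L^{15}.
\end{equation}
Put $f=N/L^{14}$. Distinct blocks fail independently, so $\E2^F=\prod_i(1+\varphi(w_i,s_i))\le e^{f/L}$. By Markov's inequality,
\[
\Pr[F>f]\le e^{f/L}\,2^{-f}<2^{-f/2}\le2^{-n/L^{16}}.
\]
Now suppose $F\le f$. We have $\hat w_i=w_i$ unless block $i$ fails or one of its $T$ guesses is wrong. By Lemma~\ref{lem:align}, the number of such $i$ is at most $f+5TN/L^6\le N/L^4$. Each row therefore has at most $N/L^4$ errors, and $D$ corrects them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Correctness used only that $A$ takes at most $L$ traces and errs with probability at most $L^{-\beta}$. So we may take $A$ from Theorem~\ref{thm:avg}, with $\tau=1/(6L^\beta)$ and suitably fixed coins. It uses $\exp(O_q(\log^{1/3}L))$ traces and runs in time $L^{O_q(1)}$, which is at most $n$ once $n\ge(2/\eps)^{O_q(1)}$.
\end{proof}

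\subsection{Encoding when \texorpdfstring{$\eps$}{epsilon} shrinks with \texorpdfstring{$n$}{n}}\label{sec:fast}

This section is not needed for Theorem~\ref{thm:main}. The encoder of \cite{BLS20} takes time exponential in $L$, as does our search over masks. In the setting of Corollary~\ref{cor:main}, sampling removes this cost.

Let $M=L^{34}$. Once and for all, sample independently $M$ uniform masks $u_1,\dots,u_M$ and $M$ deletion patterns, each describing $T$ traces of a string of length $L$. Let $\psi(w,b)$ be the fraction of these patterns under which $B(w,b)$ fails. By Lemma~\ref{lem:block}, Hoeffding's inequality, and a union bound, with probability at least $1-3\cdot2^{k+1}e^{-2L^2}$ we have, for all $w$ and $b$,
\[
|\psi(w,b)-\varphi(w,b)|\le L^{-16}\qquad\text{and}\qquad\frac1M\sum_{j=1}^M\varphi(w+u_j,b)\le2L^{-16}.
\]
Fix such a sample, and let the encoder use the mask $u_j$ that minimizes $\sum_i\psi(c_i+u_j,s_i)$. Then $\sum_i\varphi(w_i,s_i)\le4N/L^{16}$, so \eqref{eq:mean} holds and the analysis is unchanged. The resulting code is specified by $L^{O_q(1)}$ bits. Given these bits, encoding and decoding are both deterministic and take time $\poly(n)$ for all $n\ge(2/\eps)^{O_q(1)}$.

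\section{Conclusion and open problems}

The reduction from coded to average-case trace reconstruction needs only markers, one label bit per block, and a standard outer code. We leave two questions.
\begin{enumerate}
\item Can the sampling in Section~\ref{sec:fast} be replaced by a deterministic construction running in time polynomial in $1/\eps$?
\item Lemma~\ref{lem:labels} is proved by a greedy search. Is there a closed formula for a binary string with a comparable guarantee?
\end{enumerate}

\appendix
\section{Proof of Proposition~\ref{prop:outer}}\label{app:outer}

Let $\ell=\lceil2\log N\rceil$ and $\theta=\eta^2/36$, so that $\ell\le3\sqrt N\le\eta N/3$ and $H(\theta)\le\eta/3$. Start from the linear code $\{0^\ell,1^\ell\}$. While some word of $\bits^\ell$ is at distance more than $\theta\ell$ from the code, add it to the basis. This takes time $2^{O(\ell)}=\poly(N)$ and keeps the minimum distance above $\theta\ell$. At the end, the balls of radius $\theta\ell$ around the codewords cover $\bits^\ell$, and each has at most $2^{H(\theta)\ell}$ points. So the dimension $r$ satisfies $r\ge(1-\eta/3)\ell\ge\log N$. Identify this code linearly with $\mathbb F_{2^r}$.

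Take a Reed--Solomon code over $\mathbb F_{2^r}$ of length $N'=\lfloor N/\ell\rfloor\le2^r$ and dimension $\lceil(1-\eta/3)N'\rceil$. Its distance exceeds $\eta N'/3$. To form $D$, write each symbol as its $\ell$-bit word and pad to length $N$ with copies of the first bit. Then $D$ is linear, and $1^N\in D$ because constant words are Reed--Solomon codewords. Since $N'\ell\ge(1-\eta/3)N$, the rate is at least $(1-\eta/3)^3\ge1-\eta$.

To decode, replace each $\ell$-bit word by a nearest inner codeword, found by exhaustive search, and run a Reed--Solomon decoder. A symbol is wrong only if its word has more than $\theta\ell/2$ errors. With at most $\eta^3N/1000$ errors in total, the number of wrong symbols is at most $0.072\,\eta N/\ell<\eta N'/6$, using $N/\ell\le\frac32N'$. This is less than half the distance, so decoding succeeds. \qed

\end{document}
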